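\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\scshape{Definition}}
\newtheorem{remark}[theorem]{\scshape{Remark}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}_p}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\title[Optimal congruence bounds for multi-EGS groups]{Optimal congruence
  bounds for normal subgroups of multi-EGS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For every regular branch multi-EGS group we determine the optimal
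  constant in the effective congruence subgroup property of Klopsch and
  Thillaisundaram.  We also compute the width, the central width and the
  normal rank of the congruence completion.  In particular, a branch
  GGS-group has infinite width if it is torsion, and otherwise has width
  $2$, apart from an explicit family of groups of width~$3$.
\end{abstract}

\maketitle

\section{Introduction}

The Grigorchuk group and the Gupta--Sidki groups are the best known
examples of regular branch groups; see~\cite{BGS} for background.  In
these groups every non-trivial normal subgroup contains a level
stabiliser.  This paper is concerned with the question which one, for a
standard family of generalisations of the Gupta--Sidki groups.

Let $p$ be an odd prime and $T$ the $p$-adic tree.  A multi-EGS group
$G \le \Aut T$ is generated by a rooted automorphism of order $p$ and by
directed automorphisms, each specified by one of $p$ paths and by a
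defining vector $(e_1,\dots,e_{p-1}) \in \F^{\,p-1}$; see
Section~\ref{sec:groups}.  The GGS-groups are those with a single
directed generator.  Let $V$ be the span of all defining vectors of $G$
and put $\dot r_G = \dim V$.  A vector is symmetric if $e_i = e_{p-i}$
for all~$i$.  If $V$ is spanned by a constant vector, then $G$ is not
branch~\cite[Thm.~1.3]{TU}, and we do not consider it.  The remaining
groups are regular branch and fall into three types:
\begin{itemize}
\item[I.] $V$ is not spanned by one symmetric vector;
\item[II.] $V$ is spanned by a non-constant symmetric vector and only one
  path is used, so that $G$ is conjugate to a GGS-group;
\item[III.] $V$ is spanned by a non-constant symmetric vector and at
  least two paths are used.
\end{itemize}
Groups of type I are regular branch over $[G,G]$; the others are regular
branch over $\gamma_3(G)$ but not over $[G,G]$
\cite[Prop.~3.2 and Lem.~3.3]{TU}.

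The \emph{depth} of a non-trivial normal subgroup $N$ is the largest $m$
with $N \subseteq \St_G(m)$.  Ceccherini-Silberstein, Scarabotti and
Tolli~\cite{CST} proved that in the Grigorchuk group a normal subgroup of
depth $m$ contains the stabiliser of level $m+3$.  For regular branch
multi-EGS groups, Klopsch and Thillaisundaram~\cite[Thm.~1.1]{KT} proved
that $\St_G(m+s) \subseteq [N,G]$ whenever $[N,G]$ is a congruence
subgroup, with
\[
  s = \dot r_G+3 \ \text{ for type I}, \qquad s = 4 \ \text{ for type II},
  \qquad s = 7 \ \text{ for type III}.
\]
They obtained $s=3$ for GGS-groups of type I, and $s=2$ for the
Fabrykowski--Gupta groups.  We find the best value of $s$ for each
individual group.  One small family behaves differently from the rest.

\begin{definition}\label{def:exc}
  A multi-EGS group is \emph{exceptional} if $V$ is spanned by
  $(q(1),\dots,q(p-1))$ for a polynomial $q \in \F[t]$ such that
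  $\deg q \le (p-3)/2$, $q(0) \ne 0$, and $q(t)-q(-t)$ is a non-zero
  scalar multiple of~$t$.
\end{definition}

Exceptional groups are non-torsion and of type I.  There are none for
$p=3$, and for $p \ge 5$ they account for
$(p-1)p^{\lfloor (p-3)/4 \rfloor}$ lines $V$.  The first example is the
GGS-group with $p=5$ and defining vector $(0,1,2,3)$.

\begin{theorem}\label{thm:main}
  Let $G$ be a regular branch multi-EGS group, and put
  \[
    s_G = \begin{cases}
      \dot r_G+1 & \text{if $G$ is of type \textup{I} and not exceptional,}\\
      3 & \text{if $G$ is exceptional,}\\
      2 & \text{if $G$ is of type \textup{II},}\\
      4 & \text{if $G$ is of type \textup{III}.}
    \end{cases}
  \]
  Every non-trivial $N \trianglelefteq G$ of depth $m$ satisfies
  \begin{equation}\label{eq:main}
    \St_G(m+s_G) \subseteq [N,G] \St_G(n) \qquad \text{for all $n \in \mathbb{N}$.}
  \end{equation}
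  In particular, $\St_G(m+s_G) \subseteq [N,G]$ if $[N,G]$ is a congruence
  subgroup.  For every such group $G$, assertion \eqref{eq:main} fails for
  some $N$ when $s_G$ is replaced by $s_G-1$.
\end{theorem}

Thus the constant $2$ of the Fabrykowski--Gupta groups is valid for all
branch GGS-groups, torsion or not, other than the exceptional ones.

Next we consider the congruence completion $\Gamma = \overline{G}$, the
closure of $G$ in $\Aut T$.  Its \emph{width} $w(\Gamma)$ is the supremum
of $\log_p \lvert \gamma_k(\Gamma) : \gamma_{k+1}(\Gamma) \rvert$ over
$k \in \mathbb{N}$.  Its \emph{central width} $w_{\mathrm{cen}}(\Gamma)$
and \emph{normal rank} $\rk^{\trianglelefteq}(\Gamma)$ are the suprema,
over closed normal subgroups $N$, of $\log_p \lvert N : [N,\Gamma] \rvert$
and of the least number of normal generators of $N$, respectively.  For
non-torsion $G$, the values of $s$ from \cite{KT} listed above are shown
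there to be upper bounds for the central width.  We obtain exact values.

\begin{theorem}\label{thm:width}
  Let $G$ be a regular branch multi-EGS group and $\Gamma = \overline{G}$.
  Then
  \[
    w(\Gamma) = \rk^{\trianglelefteq}(\Gamma) = w_{\mathrm{cen}}(\Gamma) =
    \begin{cases}
      \infty & \text{if $G$ is torsion,}\\
      3 & \text{if $G$ is exceptional, or non-torsion of type \textup{III},}\\
      \dot r_G+1 & \text{otherwise.}
    \end{cases}
  \]
\end{theorem}

\begin{corollary}\label{cor:GGS}
  A GGS-group with non-constant defining vector has infinite width if it
  is torsion, width $3$ if it is exceptional, and width $2$ in all other
  cases.
\end{corollary}

Bartholdi~\cite{Ba} showed that, for $p=3$, the Fabrykowski--Gupta group
has width $2$ and the Gupta--Sidki group has infinite width; the
Gupta--Sidki groups are also discussed in \cite[\S 8]{BG}.
Fern\'andez-Alcober, Garciarena and Noce~\cite{FGN} determined the lower
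central series of the GGS-groups with $\sum e_i \ne 0$ and
$\sum i e_i \ne 0$, which have width~$2$.  They asked for a description
of this series for the other non-torsion branch GGS-groups, and
computations mentioned in \cite{KT} suggested that width $3$ occurs among
them.  Corollary~\ref{cor:GGS} gives the width of all these groups,
though not the individual terms of the series.

We start, as in \cite{Gr} and \cite{KT}, by forming commutators of $N$
with a branching subgroup.  For type I this leaves one central layer
undecided.  The new step is to show that, if this layer is not contained
in $[N,\Gamma]$, then a certain affine action of $\Gamma$ has two orbits
with orthogonal direction spaces.  Unless $G$ is exceptional, each of
these spaces has more than half the ambient dimension.  The passage from
Theorem~\ref{thm:main} to upper bounds for the central width is the one
in \cite{KT}, with a refinement for type III.

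\smallskip

\noindent\textit{Organisation.}  Section~\ref{sec:prelim} collects general
tools, and Section~\ref{sec:groups} describes the congruence completions.
The inclusion \eqref{eq:main} is established in Section~\ref{sec:upper}
and its optimality in Section~\ref{sec:lower}.  Section~\ref{sec:width}
deals with widths.

\smallskip

\noindent\textit{Notation.}  Groups act on the right,
$[x,y] = x^{-1}y^{-1}xy$, and commutators are left-normed.  In profinite
groups, subgroups are closed, homomorphisms are continuous and generation
is topological.  We abbreviate $\St(n) = \St_\Gamma(n)$ and
$\gamma_k = \gamma_k(\Gamma)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The tree and its automorphisms}
The vertices of $T$ are the words over $X = \F$.  Let $S \le \Aut T$ be the
Sylow pro-$p$ subgroup whose elements act below each vertex by a
translation of~$X$.  For $g \in S$ we write $g|_v$ for the section at $v$
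and define $\alpha(g) \in \F$ by $(iv)^g = (i+\alpha(g))\,v^{g|_i}$.  The
rooted automorphism $a$ has $\alpha(a)=1$ and trivial sections at all
$i \in X$.  We have $(gh)|_v = g|_v \, h|_{v^g}$, and hence
\begin{equation}\label{eq:conj}
  (x^g)|_{v^g} = (x|_v)^{g|_v} \qquad \text{for $x \in \St_S(m)$ and $v \in X^m$.}
\end{equation}
For $Y \le S$, let $Y^{X^m}$ be the group of all $x \in \St_S(m)$ whose
sections at level $m$ lie in~$Y$.  For $v \in X^m$, the element
$y^{(v)} \in \St_S(m)$ has section $y$ at $v$ and trivial sections at the
other vertices of level~$m$.

In this section $\Gamma \le S$ is closed, transitive on every level,
self-similar (all sections of its elements lie in $\Gamma$) and fractal
(the stabiliser of any vertex $v$ maps onto $\Gamma$ under
$g \mapsto g|_v$).  The permutation module $W_m = \F^{X^m}$ contains
$\St(m)/\St(m+1)$ via $x \mapsto (\alpha(x|_v))_v$.  Every non-zero
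submodule of $W_m$ contains a non-zero fixed vector, and so contains the
constant functions.

\begin{lemma}\label{lem:nak}
  Let $Y \trianglelefteq \Gamma$, and let
  $\sigma \colon Y^{X^m} \to Y/[Y,\Gamma]$ be the product of the
  coordinates.  Then $\ker \sigma = [Y^{X^m},\Gamma]$, and no proper
  $\Gamma$-invariant subgroup of $Y^{X^m}$ maps onto $Y/[Y,\Gamma]$.
  Likewise, if $U$ is a finite trivial $\F\Gamma$-module, no proper
  submodule of $U^{X^m}$ maps onto $U$ under the sum of the coordinates.
\end{lemma}

\begin{proof}
  If $g$ fixes $v$, then $[y^{(v)},g] = [y,g|_v]^{(v)}$.  So
  $[Y,\Gamma]^{X^m} \subseteq [Y^{X^m},\Gamma]$.  Modulo the former group,
  $\Gamma$ merely permutes the coordinates, transitively, and this gives
  the kernel.  The other assertions follow by Nakayama's lemma for a
  pro-$p$ group acting on a pro-$p$ group.
\end{proof}

\begin{lemma}\label{lem:branch}
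  Let $1 \ne N \trianglelefteq \Gamma$ have depth $m$.  Then
  $Q = \{ x|_v \mid x \in N \}$ is a normal subgroup of $\Gamma$,
  independent of $v \in X^m$ and not contained in $\St(1)$.  If
  $Y \trianglelefteq \Gamma$ satisfies $Y^X \subseteq Y$, then
  $[Y,Q]^{X^m} \subseteq [N,\Gamma]$.  In particular,
  $\St(k) \subseteq [Y,Q]$ implies $\St(m+k) \subseteq [N,\Gamma]$.
\end{lemma}

\begin{proof}
  Use \eqref{eq:conj}, the identity $[y^{(v)},x] = [y,x|_v]^{(v)}$ for
  $x \in N$, and $\St(m+k) \subseteq \St(k)^{X^m}$.
\end{proof}

We call $Q$ the \emph{projection} of $N$.  The next lemma is a form of the
uniseriality used in \cite{KT} and~\cite{FGN}.

\begin{lemma}\label{lem:uni}
  Suppose that some $z \in \Gamma$ satisfies
  $\sum_{v \in X^k} \alpha(z|_v) \ne 0$ for all $k \ge 0$.  Then the
  submodules of each $W_k$ form a chain.  For $N \trianglelefteq \Gamma$,
  the image of $[N,\Gamma] \cap \St(k)$ in $W_k$ has index $p^{i_k}$ in
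  that of $N \cap \St(k)$, with $i_k \in \{0,1\}$.  If $N$ has depth $m$
  and $\St(m+s) \subseteq [N,\Gamma]$, then
  \[
    \log_p \lvert N : [N,\Gamma] \rvert = i_m + \dots + i_{m+s-1} \le s.
  \]
\end{lemma}

\begin{proof}
  By induction $z$ is a $p^k$-cycle on $X^k$.  Hence
  $W_k \cong \F[t]/(t^{p^k})$, with $z$ acting as $1+t$.  So the submodules
  form a chain, and $[Y,\Gamma]$ has index $p$ in every non-zero
  submodule~$Y$.  The rest follows by filtering $N$ and $[N,\Gamma]$ by the
  level stabilisers.
\end{proof}

\subsection{Functions on the first level}
We identify the elements of $W = W_1$ with polynomials of degree less
than~$p$.  Let $P_k$ be the space of those of degree at most $k$, with
$P_k = 0$ for $k<0$.  Let $\delta_j$ be the indicator function of
$j \in X$, let $\iota(i) = i$, and put
\[
  (f \mid f') = \sum\nolimits_i f(i)f'(i), \qquad
  (f*f')(i) = \sum\nolimits_j f(j) f'(i-j).
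\]
Under convolution $W$ is the ring $\F[t]/(t^p)$, whose ideals
$(t^k) = P_{p-1-k}$ are the translation-invariant subspaces.  Hence, for
$e \in W$ of degree $d$,
\begin{equation}\label{eq:poly}
  P_{p-1-k} * e = P_{d-k}, \qquad \{ f \mid f*e = 0 \} = P_{p-2-d},
  \qquad P_k^{\perp} = P_{p-2-k}.
\end{equation}
In particular, $P_{p-2}$ is defined by $\sum f(i) = 0$, and $P_{p-3}$ by
$\sum f(i) = \sum i f(i) = 0$.  The coefficient of degree $d$ in $f*e$ is
$\sum f(i)$ times that in $e$.  If $e$ is even, then
$(f*e \mid f') = (f \mid f'*e)$.

For a function $\varphi \colon \Gamma \to \F$ and $g \in \Gamma$, we write
$\varphi_g \in W$ for the function $i \mapsto \varphi(g|_i)$.

\section{Multi-EGS groups and their completions}\label{sec:groups}

We regard a defining vector as an element $e \in W$ with $e(0)=0$, so that
symmetric means even.  For $j \in X$, define $b_{e,j} \in \St_S(1)$ by
\[
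  b_{e,j}|_j = b_{e,j}, \qquad b_{e,j}|_{j+i} = a^{e(i)} \quad (i \ne 0),
\]
and put $b_e = b_{e,0}$.  The map $e \mapsto b_{e,j}$ is a homomorphism, and
\begin{equation}\label{eq:paths}
  b_e^{-1} \, b_{e,j}^{\,a^{-j}} = (b_e^{-1} b_{e,j})^{(0)}.
\end{equation}
A \emph{multi-EGS group} is a group
$G = \langle a, b_{e,j} \mid j \in X,\ e \in V^{(j)} \rangle$, where the
$V^{(j)}$ are spaces of defining vectors with
$V = \sum_j V^{(j)} \ne 0$.  The path $j$ is used if $V^{(j)} \ne 0$.  From
now on $G$ is of type I, II or III, and $\Gamma = \overline{G}$.  The
definition shows that $\Gamma$ is self-similar, fractal and transitive on
every level.  The group $G$ is torsion if and only if $\sum_i e(i) = 0$ for
all $e \in V$ \cite[Lem.~3.13]{TU}.  Otherwise Lemma~\ref{lem:uni} applies,
with $z = a b_{e,j}$ for any generator $b_{e,j}$ with $\sum_i e(i) \ne 0$.

Suppose that $V = \F e$, with $e$ of degree $d$.  Then $\alpha_g \in P_d$
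for all $g \in \Gamma$.  A multiple of the coefficient of degree $d$ in
$\alpha_g$ defines a homomorphism $\beta \colon \Gamma \to \F$ with
$\beta(a) = 0$ and $\beta(b_{e,j}) = 1$.  We have
\begin{equation}\label{eq:beta}
  \sum\nolimits_i \beta_g(i) = \beta(g), \qquad \alpha_g = \beta_g * e,
\end{equation}
because these identities hold for the generators and are preserved under
products.

\subsection{Groups of type I}
Put $r = \dot r_G$ and $K = \Gamma'$.  We note that
\begin{equation}\label{eq:nondeg}
  \begin{gathered}
    \text{for $0 \ne \nu \in V^*$ and $0 \ne e \in V$ there are $e' \in V$
      and $i \in X$}\\
    \text{with } \nu(e')\,e(i) \ne \nu(e)\,e'(-i).
  \end{gathered}
\end{equation}
Indeed, suppose that equality always holds.  Choosing $\nu(e') \ne 0$ shows
that $\nu(e) \ne 0$.  Then every $e' \in V$ is a multiple of
$i \mapsto e(-i)$, and $e'=e$ shows that $e$ is even.  This is excluded in
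type~I.

Parts (i) and (ii) of the next proposition are essentially known
\cite{FZ,GU,KT}, and the argument for changing paths goes back to
Pervova~\cite{Pe}.  We give proofs, since we need the formulae.

\begin{proposition}\label{prop:typeI}
  Let $G$ be of type \textup{I}.
  \begin{enumerate}
  \item $\Gamma$ is generated by $a$ and the $b_e$, $e \in V$, and
    $\St(1)' = K^X \subseteq \gamma_3$.
  \item $\Gamma/K^X \cong V \wr \langle a \rangle$.  In particular,
    $\Gamma/K \cong \F \oplus V$, and $\rho(e) = [a,b_e]\gamma_3$ defines an
    isomorphism $\rho \colon V \to K/\gamma_3$.
  \item $\St(r) \not\subseteq K$ and $\St(r+1) \subseteq \gamma_3$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) For the moment, let $\Gamma$ denote the closure of
  $\langle a, b_e \mid e \in V \rangle$.  The $b_e$ commute, so $\rho$ is a
  surjective homomorphism and $\St(1)' \subseteq \gamma_3$.  Clearly
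  $\St(1)' \subseteq K^X$.  For $i \ne 0$, the commutator
  $[b_e^{a^{-i}},b_{e'}]$ has section $[a^{e(i)},b_{e'}]$ at $0$, section
  $[b_e,a^{e'(-i)}]$ at $-i$, and trivial sections elsewhere.  Hence
  $\sigma \colon K^X \to K/\gamma_3$ satisfies, for all $i \in X$,
  \begin{equation}\label{eq:sigma}
    \sigma\big([b_e^{a^{-i}},b_{e'}]\big) = \rho\big(e(i)\,e' - e'(-i)\,e\big).
  \end{equation}
  By \eqref{eq:nondeg} these elements span $K/\gamma_3$, and
  Lemma~\ref{lem:nak} gives $\St(1)' = K^X$.

  If $b_e^{-1}b_{e,j} \in K \St_S(n)$, then \eqref{eq:paths} and
  $K^X \subseteq K$ give $b_{e,j}^{\,a^{-j}} \in b_e K \St_S(n+1)$.  This
  coset is invariant under conjugation by $a$, so it contains $b_{e,j}$.
  By induction, $b_{e,j} \in b_e K$.  Thus $\overline{G} \le \Gamma$ and
  $\overline{G}K = \Gamma$, whence $\overline{G} = \Gamma$.

  (ii), (iii) For $f \colon X \to V$, let $b(f)$ be the coset of
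  $\prod_j b_{f(j)}^{\,a^j}$ modulo $K^X$.  This presents $\Gamma/K^X$ as a
  quotient of $V \wr \langle a \rangle$, and $b_eK$ is the union of the
  $b(f)$ with $\sum_j f(j) = e$.  Modulo $K$, the section at $i$ of an
  element of $b(f)$ is
  \[
    a^{E_f(i)} b_{f(i)}, \qquad \text{where } E_f(i) = \sum\nolimits_j f(j)(i-j);
  \]
  here $f(j) \in V$ is evaluated at $i-j$.  For $n \ge 1$ put
  $V_n = \{ e \in V \mid b_e \in K\St(n) \}$, so that $V_1 = V$.  As
  $K^X \le \Gamma$, the coset $b(f)$ meets $\St(n+1)$ if and only if its
  sections lie in $K \St(n)$.  Therefore
  \[
    V_{n+1} = \Big\{ \sum\nolimits_j f(j) \;\Big|\; f \colon X \to V_n,\ E_f = 0 \Big\}.
  \]
  Suppose that $V_n \ne 0$, and let $e' \in V_n$ have maximal degree $d$.
  For $f \colon X \to V_n$, the coefficients of degree $d$ in $E_f$ and in
  $\sum_j f(j)$ agree.  So $V_{n+1} \subseteq P_{d-1}$.  Conversely, any
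  $e \in V_n \cap P_{d-1}$ equals $\phi * e'$ for some $\phi \in P_{p-2}$,
  and $f(j) = \delta_0(j)e - \phi(j)e'$ shows that $e \in V_{n+1}$.  Thus
  $V_{n+1}$ is a hyperplane of $V_n$.  It follows that $\dim V_r = 1$ and
  $V_{r+1} = 0$.

  In particular, $b_e \in K$ only for $e=0$.  This shows that
  $f \mapsto b(f)$ is injective, which proves (ii), and that
  $\St(r) \not\subseteq K$.  Finally, write $V_r = \F e'$.  An element of
  $\St(r+1)$ lies in some $b(f)$ with $f(j) = \phi(j)e'$ and $\phi*e' = 0$.
  Since $\deg e' \ge 1$, we have $\phi \in P_{p-3}$, and so
  $b(f) \subseteq \gamma_3$.
\end{proof}

Let $Q \trianglelefteq \Gamma$ with $Q \not\subseteq \St(1)$.  Then
$\Gamma/Q$ is generated by the commuting elements $b_e$.  Together with a
calculation in $V \wr \langle a \rangle$, this gives
\begin{equation}\label{eq:Q}
  K \subseteq Q \qquad \text{and} \qquad [K,Q]\,K^X = \gamma_3.
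\end{equation}

\subsection{Groups of types II and III}
Here $V = \F e$, where $e$ is even, of degree $d \ge 2$, and not constant
on $X \smallsetminus \{0\}$.  The automorphism that adds $k$ to every
letter commutes with $a$ and conjugates $b_{e,j}$ to $b_{e,j+k}$.  So we
may assume that $b = b_e$ lies in $G$.  Define functions $\Gamma \to \F$ by
\[
  \kappa(g) = (\iota \mid \beta_g) + \tfrac12 \alpha(g)\beta(g), \qquad
  \tau(g) = \sum\nolimits_i \kappa_g(i), \qquad
  \theta(g) = (\iota \mid \tau_g) + \tfrac12 \alpha(g)\tau(g).
\]

\begin{lemma}\label{lem:coords}
  The map $\tau$ is a homomorphism with $\tau(a) = 0$,
  $\tau(b_{e,j}) = \kappa(b_{e,j}) = j$ and $\sum_i \tau_g(i) = \tau(g)$.
  Moreover
  \begin{equation}\label{eq:heis}
    \begin{aligned}
      \kappa(gh) &= \kappa(g) + \kappa(h) + \tfrac12 \big( \beta(g)\alpha(h) - \alpha(g)\beta(h) \big),\\
      \kappa([g,h]) &= \kappa(g^h) - \kappa(g) = \beta(g)\alpha(h) - \alpha(g)\beta(h),
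    \end{aligned}
  \end{equation}
  and the same holds with $(\theta,\tau)$ in place of $(\kappa,\beta)$.
  For $g \in \St(2)$ we have $\beta_g \in P_{p-4}$ and
  $\beta(g) = \kappa(g) = 0$.  Further, $\tau$ vanishes on $\St(3)$ and
  $\theta$ on $\St(4)$.
\end{lemma}

\begin{proof}
  From $\beta_{gh}(i) = \beta_g(i) + \beta_h(i+\alpha(g))$ we get
  $(\iota \mid \beta_{gh}) = (\iota \mid \beta_g) + (\iota \mid \beta_h) -
  \alpha(g)\beta(h)$, and \eqref{eq:heis} follows.  Putting
  $f(i) = \beta_h(i+\alpha(g))$ and using that $e$ is even, we deduce that
  \[
    2\big(\tau(gh) - \tau(g) - \tau(h)\big) = (\beta_g \mid f*e) - (\beta_g * e \mid f) = 0.
  \]
  The values on generators are immediate.  They show that the homomorphisms
  $\tau$ and $g \mapsto \sum_i \tau_g(i)$ agree, so the first calculation
  applies to $\theta$ as well.  If $g \in \St(2)$, then $\beta_g*e = 0$ and
  so $\beta_g \in P_{p-2-d} \subseteq P_{p-4}$.  The remaining claims follow.
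\end{proof}

Let $\Gamma_0$ be the closure of $\langle a,b \rangle$; the map $\tau$
vanishes on it.  Put $K_0 = \Gamma_0'$ and $R_0 = \gamma_3(\Gamma_0)$.  By
\eqref{eq:heis}, the triple $(\alpha,\beta,\kappa)$ is a homomorphism from
$\Gamma_0$ onto the Heisenberg group of order $p^3$.  Its kernel is $R_0$,
since $\lvert \Gamma_0 : R_0 \rvert \le p^3$.  The description of
$\St_{\Gamma_0}(1)'$ below is known~\cite{FZ}; what we need is its equality
with $[R_0,K_0]$.  A closely related calculation of $K_0'$ is in~\cite{Pet}.

\begin{lemma}\label{lem:sym}
  Put $A = \{ g \in K_0^X \mid \sum_i \kappa(g|_i) = 0 \}$.  Then
  $A = \St_{\Gamma_0}(1)' = [R_0,K_0]$.  The map $g \mapsto \beta_g$ induces
  an isomorphism $\St_{\Gamma_0}(1)/A \to W$, which takes $K_0$ onto
  $P_{p-2}$ and $R_0$ onto $P_{p-3}$.
\end{lemma}

\begin{proof}
  The group $\St_{\Gamma_0}(1)$ is generated by the $p$ elements $b^{a^j}$ of
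  order $p$, which map to the $\delta_j$.  This proves the second assertion
  with $\St_{\Gamma_0}(1)'$ in place of $A$.  Put $M = [R_0,K_0]$.  As $\tau$
  vanishes on $\Gamma_0$, we have $M \subseteq \St_{\Gamma_0}(1)' \subseteq A$.

  For $g \in K_0$ and $h \in R_0$, equations \eqref{eq:beta} and
  \eqref{eq:heis} give
  \[
    (\iota \mid \kappa_{[g,h]}) = \sum\nolimits_{i,j} \beta_g(i)\beta_h(j)\,(i-j)\,e(i-j)
    = (\beta_g \mid \beta_h * (\iota e)),
  \]
  where $\iota e$ is the pointwise product.  This function is odd and not
  linear, so it has degree at least~$3$.  Thus
  $P_{p-3}*(\iota e) \supseteq P_1$, and the displayed value is non-zero for
  some $g,h$.  So the submodule $\{\kappa_u \mid u \in M\}$ of $P_{p-2}$ is
  not contained in $P_{p-3}$, and therefore equals $P_{p-2}$.

  It remains to prove that $R_0^X \subseteq M$.  Put $k = [b,a]$, so that
  $\kappa(k) = 1$.  For $u \in M$ and $g \in K_0$ we have
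  $[u,g] \in M \cap R_0^X$, and in $R_0/\gamma_4(\Gamma_0)$
  \[
    \sigma([u,g]) = [k,a]^{(\kappa_u \mid \beta_g * e)} \, [k,b]^{(\kappa_u \mid \beta_g)}.
  \]
  Suppose that a functional on $R_0/\gamma_4(\Gamma_0)$, with values $c,c'$ on
  the generators $[k,a],[k,b]$, kills all these elements.  Then
  $P_{p-2}*(ce+c'\delta_0) \subseteq P_{p-2}^\perp = P_0$.  So the even
  function $ce+c'\delta_0$ has degree at most $1$, and is constant.  This
  forces $c=0$ and then $c'=0$.  Now apply Lemma~\ref{lem:nak} to $\Gamma_0$.
\end{proof}

By Lemma~\ref{lem:coords}, the following are normal subgroups of $\Gamma$:
\begin{gather*}
  C = \ker\alpha \cap \ker\beta, \qquad R = \{ g \in C \mid \kappa(g) = \tau(g) = 0 \},\\
  L = \{ g \in \St(2) \mid \tau(g) = \theta(g) = 0 \}.
\end{gather*}
We have $[C,\Gamma] \subseteq R$, $\St(3) \subseteq R$ and
$\St(4) \subseteq L \subseteq R$.  In type II we have $\Gamma = \Gamma_0$,
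$R = R_0$ and $L = \St(2)$.

\begin{proposition}\label{prop:sym}
  Let $G$ be of type \textup{II} or \textup{III}.
  \begin{enumerate}
  \item $R^X \subseteq R$.
  \item In type \textup{III}, the map $g \mapsto (\beta_g,\kappa_g,\tau_g)$
    takes $R$ onto $P_{p-3} \times P_{p-2} \times P_{p-2}$.  There is
    $\xi \in \St(3)$ with $\tau_\xi = \delta_1 - \delta_0$, and hence with
    $\theta(\xi) = 1$.
  \item If $Q \trianglelefteq \Gamma$ and $Q \not\subseteq \St(1)$, then
    $L \subseteq [R,Q]$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) Let $R^*$ be the kernel of the homomorphism
  $(\alpha,\beta,\kappa-\tau)$ from $\Gamma$ onto the Heisenberg group.  It
  contains $R_0$ and the elements $b^{-1}b_{e,j}$, for the paths $j$ that are
  used.  Their normal closure has index at most $p^3$, so it equals $R^*$.
  The normal subgroup $\{ g \in \Gamma \mid g^{(0)} \in \Gamma \}$ contains
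  these normal generators, by Lemma~\ref{lem:sym} and \eqref{eq:paths}.
  Hence $(R^*)^X \le \Gamma$.  Since $C = K_0R^*$ and $A \le \Gamma$, we obtain
  \begin{equation}\label{eq:tuples}
    \Big\{ g \in C^X \;\Big|\; \sum\nolimits_i \kappa(g|_i) = \sum\nolimits_i \tau(g|_i) \Big\}
    \subseteq \Gamma.
  \end{equation}
  An element of the left-hand side lies in $R$ if both sums vanish.  This
  proves (i).

  (ii) The image lies in the stated set by the definition of $R$.  In type
  III the homomorphism $(\kappa,\tau) \colon C \to \F^{\,2}$ is onto.  We can
  prescribe $\beta_g$ by an element of $R_0$, and then adjust $\kappa_g$ and
  $\tau_g$ using \eqref{eq:tuples}.  Next choose $u \in R^*$ with
  $\kappa(u) = 1$.  Then $c = u^{(0)} \in \St(2)$ has $\tau(c) = 1$, and
  $\xi = (c^{-1})^{(0)} c^{(1)}$ lies in $\Gamma$ by \eqref{eq:tuples}.

  (iii) Put $M = [R,\Gamma']$, which contains $A$.  We first show that
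  $R^X \subseteq M$.  In type II this is clear, so assume type III.  The map
  \[
    \Psi \colon R \to P_{p-3} \oplus P_{p-2}, \qquad g \mapsto (\beta_g,\tau_g),
  \]
  is a surjective homomorphism with kernel $AR^X$, and it turns conjugation
  into translation.  Also $\{ g \in R \mid \tau_g = 0 \} = R_0R^X$.

  Let $R_1/[R,\Gamma]$ be the image of $M \cap R^X$ under
  $\sigma \colon R^X \to R/[R,\Gamma]$.  Then $R_1 \trianglelefteq \Gamma$,
  and $R_0 \subseteq R_1$ because $R_0^X \subseteq A$.  By
  Lemma~\ref{lem:nak} and (i),
  \[
    R_1^X \subseteq M\,[R^X,\Gamma] \subseteq [R,\Gamma] \subseteq R_1.
  \]
  Since $P_{p-2}*e \supseteq P_1$, there is $g \in K_0$ with
  $\alpha_g(0) \ne \alpha_g(1)$.  Then $[\xi,g] \in M \cap R^X$, and
  $\sum_i \theta([\xi,g]|_i) = \alpha_g(1) - \alpha_g(0) \ne 0$.  As $\theta$
  is a $\Gamma$-invariant homomorphism on $R$, some $h \in R_1$ has
  $\theta(h) \ne 0$, that is, $\tau_h \notin P_{p-3}$.  Hence
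  $\{\tau_h \mid h \in R_1\} = P_{p-2}$, and $R = R_1R^X$.  Using
  $R_1^X \subseteq R_1$, we get $R = R_1R^{X^n}$ for all~$n$.  So $R = R_1$,
  and Lemma~\ref{lem:nak} gives $R^X \subseteq M$.

  In type III we now have $\St(1)' \subseteq \ker\Psi \subseteq M$.  Thus
  $[R,\Gamma]$ is the full preimage under $\Psi$ of
  $P_{p-4} \oplus P_{p-3}$, and so it contains $L$.  In type II, the
  inclusions $\St(1)' \subseteq M$ and $L \subseteq [R,\Gamma]$ follow in the
  same way from Lemma~\ref{lem:sym}.  In both cases
  $[R,\St(1)] \subseteq [R,\Gamma'] \subseteq [R,\Gamma,\Gamma]$.  From
  $\Gamma = Q\St(1)$ we get $[R,\Gamma] = [R,Q]\,[R,\Gamma,\Gamma]$.  Since
  $\Gamma$ is a pro-$p$ group, $[R,Q] = [R,\Gamma] \supseteq L$.
\end{proof}

\section{The effective congruence subgroup property}\label{sec:upper}

Let $G$ be of type I, and let $\chi \colon \Gamma \to V$ be a homomorphism
with $\chi(b_e) = e$ for all $e \in V$; the value $\chi(a)$ is arbitrary.
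Then $\Gamma$ acts affinely on $V^{X^m}$ by
\begin{equation}\label{eq:affine}
  (y \cdot g)(v^g) = y(v) + \chi(g|_v).
\end{equation}
Let $D_\chi(y)$ be the span of $\{ y \cdot g - y \mid g \in \Gamma \}$.  It is
a submodule for the linear permutation action, and $y + D_\chi(y)$ is
invariant under \eqref{eq:affine}.

\begin{lemma}\label{lem:affine}
  Suppose that $r \ge 2$, or that $r = 1$ and
  $\deg(\delta_0 - e) \ge (p-1)/2$ for all $e \in V$.  Then
  $\dim D_\chi(y) > rp^m/2$ for all $\chi$, all $m \ge 0$ and all
  $y \in V^{X^m}$.
\end{lemma}

\begin{proof}
  Write $D = D_\chi(y)$.  For $m=0$ we have $D = V$, so let $m \ge 1$.  The
  sum of the coordinates of $y \cdot b_e - y$ is
  \begin{equation}\label{eq:total}
    e + \Big( \sum\nolimits_i e(i) \Big) \chi(a).
  \end{equation}

  \smallskip
  \noindent\textsl{Case 1:} $r \ge 2$.  Choose a line $\F e_0 \subseteq V$
  containing $\chi(a)$.  By \eqref{eq:total} and Lemma~\ref{lem:nak}, the
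  module $D$ maps onto $(V/\F e_0)^{X^m}$.  So some $y_0 \in y + D$ takes all
  its values in $\F e_0$.  The vector $y_0 \cdot b_{e_0} - y_0 \in D$ also
  takes its values in $\F e_0$, and its value at $0\cdots0$ is $e_0 \ne 0$.
  Hence $\dim D \ge (r-1)p^m + 1 > rp^m/2$.

  \smallskip
  \noindent\textsl{Case 2:} $r = 1$.  Identify $V = \F e$ with $\F$.  We use
  induction on $m$, for all $\chi$ at once.  Put $h = (p-1)/2$ and
  $q = \delta_0 + \chi(a)e$, so that $n = \deg q \ge h$.  We have
  $\chi = \beta + \chi(a)\alpha$, and \eqref{eq:beta} gives
  $\chi_g = \beta_g * q$.  The sum \eqref{eq:total} is $\sum_i q(i)$.  If it
  is non-zero, then $D = W_m$ by Lemma~\ref{lem:nak}.  Otherwise
  $\sum_i e(i) \ne 0$, and the submodules of $W_m$ form a chain.

  View $W_m$ as $W^{X^{m-1}}$, with one block for each $u \in X^{m-1}$, and
  let $\mathbf{P}_k = P_k^{X^{m-1}}$.  For $g \in K$, the vector
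  $y \cdot g^{(u)} - y$ has block $\beta_g*q$ at $u$ and is zero elsewhere.
  As $P_{p-2}*q = P_{n-1}$, this gives $\mathbf{P}_{n-1} \subseteq D$.  If
  $\mathbf{P}_h \subseteq D$, then $\dim D \ge (h+1)p^{m-1} > p^m/2$.  So
  assume that $n=h$ and $\mathbf{P}_{h-1} \subseteq D \subseteq \mathbf{P}_h$.

  The translation part of \eqref{eq:affine} lies in $\mathbf{P}_h$.
  Therefore $y$ is fixed modulo $\mathbf{P}_h$ by the linear action.  The
  fixed space of the uniserial module $W_m/\mathbf{P}_h$ is spanned by
  $ui \mapsto i^{h+1}$.  Let $q_h$ be the leading coefficient of $q$.  Then
  \[
    y(ui) = \eta\, i^{h+1} + q_h\, y'(u)\, i^h + \text{terms of lower degree in $i$},
  \]
  for some $y' \in W_{m-1}$ and some $\eta \in \F$ independent of $u$.  The
  block of $y \cdot g$ at $u^g$ is
  $i \mapsto y(ui) + (\beta_{g|_u}*q)(i)$, with $i$ replaced by
  $i - \alpha(g|_u)$.  Its coefficient of degree $h+1$ is $\eta$, and its
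  coefficient of degree $h$ is
  \[
    q_h \big( y'(u) + \chi'(g|_u) \big), \qquad \text{where }
    \chi' = \beta - (h+1)\,\eta\, q_h^{-1} \alpha.
  \]
  Thus $D/\mathbf{P}_{h-1} \cong D_{\chi'}(y')$.  By induction,
  $\dim D > hp^{m-1} + p^{m-1}/2 = p^m/2$.
\end{proof}

\begin{proposition}\label{prop:key}
  Let $G$ be of type \textup{I} and not exceptional.  If
  $1 \ne N \trianglelefteq \Gamma$ has depth $m$, then
  $\gamma_3^{X^m} \subseteq [N,\Gamma]$.
\end{proposition}

\begin{proof}
  Suppose not.  By Lemma~\ref{lem:nak} there is a non-zero homomorphism
  $\mu \colon \gamma_3 \to \F$, trivial on $\gamma_4$, such that
  \begin{equation}\label{eq:mu}
    \sum\nolimits_{v \in X^m} \mu(x|_v) = 0 \qquad
    \text{for all $x \in [N,\Gamma] \cap \gamma_3^{X^m}$.}
  \end{equation}
  Put $Z = \ker\mu$, and let $Q$ be the projection of $N$.
  Lemma~\ref{lem:branch} gives $[K,Q] \subseteq Z$.  For $k \in K$, write
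  $\overline{k} = \rho^{-1}(k\gamma_3) \in V$.

  \smallskip
  \noindent\textsl{Step 1: a non-degenerate form.}  Define a bilinear form on
  $V$ by $B(e,e') = \mu([a,b_e,b_{e'}])$.  The restriction of $\mu$ to $K^X$
  is $\Gamma$-invariant, and it is non-zero by \eqref{eq:Q}.  So it equals
  $\nu \circ \rho^{-1} \circ \sigma$ for some non-zero $\nu \in V^*$.  From
  $b_e^{a^{-i}} \equiv b_e[a,b_e]^i$ modulo $\gamma_3$ we get
  $[b_e^{a^{-i}},b_{e'}] \equiv [a,b_e,b_{e'}]^i$ modulo $\gamma_4$.  Now
  \eqref{eq:sigma} yields
  \begin{equation}\label{eq:star}
    \nu(e')\,e(i) - \nu(e)\,e'(-i) = i\,B(e,e') \qquad (e,e' \in V,\ i \in X).
  \end{equation}
  By \eqref{eq:nondeg}, the form $B$ is non-degenerate.

  If $b_{e'} \in Q$, then $B(V,e') = 0$ and so $e'=0$.  Hence
  $Q = \langle z \rangle K$ for an element $z$ with $\alpha(z) = 1$.  So $Q$
  is the kernel of a homomorphism $\chi \colon \Gamma \to V$ with
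  $\chi(b_e) = e$, and $Q' = [K,Q] \subseteq Z$.  Checking separately for
  $g \in Q$ and $g = b_e$, we see that
  \begin{equation}\label{eq:chi}
    \overline{[z,g]} = \chi(g), \qquad \mu([k,g]) = B\big(\overline{k},\chi(g)\big)
    \qquad (g \in \Gamma,\ k \in K).
  \end{equation}

  \smallskip
  \noindent\textsl{Step 2: the first orbit.}  The image of $N$ in
  $(Q/K)^{X^m} \cong W_m$ is a non-zero submodule.  It contains the constants,
  so there is $x \in N$ with $x|_v = zk_v$ and $k_v \in K$ for all
  $v \in X^m$.  Put $y(v) = \overline{k_v}$.  For $g \in \Gamma$, the
  commutator $c = [x,g]$ has sections
  $c|_{v^g} = k_{v^g}^{-1}\,[z,g|_v]\,k_v^{\,g|_v} \in K$.  By \eqref{eq:chi},
  \begin{equation}\label{eq:first}
    \big( \overline{c|_v} \big)_{v \in X^m} = y \cdot g - y.
  \end{equation}

  \smallskip
  \noindent\textsl{Step 3: the second orbit.}  The group $K/Z$ is abelian,
  since $K' \subseteq \gamma_4$.  It has exponent $p$, since
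  $1 = [a,b_e^p] \equiv [a,b_e]^p\,[a,b_e,b_e]^{\binom{p}{2}}$ modulo
  $\gamma_4$ and $p$ is odd.  By \eqref{eq:mu}, the functional $\sum_v \mu$ on
  $(\gamma_3/Z)^{X^m}$ extends to a functional $\lambda = \sum_v \lambda_v$ on
  $(K/Z)^{X^m}$ that kills the image of $[N,\Gamma] \cap K^{X^m}$.  Each
  $\lambda_v$ extends $\mu$.  Fix a vertex $v_0 \in X^m$.  As $B$ is
  non-degenerate, there is $y' \in V^{X^m}$ with
  \[
    \lambda_v(k) = \lambda_{v_0}(k) - B\big(\overline{k},y'(v)\big) \qquad (k \in K).
  \]
  For $c = [x,g]$ and $h \in \Gamma$, equations \eqref{eq:conj} and
  \eqref{eq:chi} give
  \begin{align*}
    0 = \lambda(c^h) - \lambda(c)
    &= \sum\nolimits_v \Big( \lambda_{v^h}(c|_v) + \mu([c|_v,h|_v]) - \lambda_v(c|_v) \Big)\\
    &= \sum\nolimits_v B\big( \overline{c|_v},\; y'(v) - y'(v^h) + \chi(h|_v) \big).
  \end{align*}
  The second argument is the value of $y' - y' \cdot h^{-1}$ at $v$.  In view
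  of \eqref{eq:first}, the spaces $D_\chi(y)$ and $D_\chi(y')$ are orthogonal
  for the non-degenerate form $\sum_v B$ on $V^{X^m}$.  One of them therefore
  has dimension at most $rp^m/2$.

  By Lemma~\ref{lem:affine}, we have $r=1$, and $q = \delta_0 - e$ has degree
  at most $(p-3)/2$ for some $e \in V$.  Then $e \ne 0$, $q(0) = 1$ and
  $e(i) = -q(i)$ for $i \ne 0$.  By \eqref{eq:star} with $e'=e$, the polynomial
  $q(t) - q(-t)$ is a non-zero multiple of $t$.  So $G$ is exceptional, a
  contradiction.
\end{proof}

\begin{remark}
  The condition that $e(i) - e(-i)$ be linear in $i$ also appears in
  Petschick's formula for the index of $G''$ in a GGS-group~\cite{Pet}, as
  symmetry of the second differences of $e$.  The degree condition in
  Definition~\ref{def:exc} comes from Lemma~\ref{lem:affine}.
\end{remark}

\begin{corollary}\label{cor:upper}
  Let $G$ be a regular branch multi-EGS group.  If
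  $1 \ne N \trianglelefteq \Gamma$ has depth $m$, then
  $\St(m+s_G) \subseteq [N,\Gamma]$.
\end{corollary}

\begin{proof}
  For non-exceptional groups of type I, combine
  Propositions~\ref{prop:typeI}(iii) and~\ref{prop:key}.  For types II and III,
  combine Lemma~\ref{lem:branch} and Proposition~\ref{prop:sym}, recalling that
  $L$ contains $\St(2)$ and $\St(4)$, respectively.

  For exceptional $G$ we argue as in \cite{KT}.  Write $V = \F e$.  For
  $i \ne 0$, the element $b_e (b_e^{a^i})^{-1} \in K$ has section
  $b_e a^{-e(-i)}$ at~$0$.  These sections generate $\Gamma$, since $e$ is not
  constant on $X \smallsetminus \{0\}$.  Hence $\gamma_3^X \subseteq [K^X,K]$.
  For the projection $Q$ of $N$ we obtain
  $\St(3) \subseteq \St(2)^X \subseteq \gamma_3^X \subseteq [K,Q]$, and
  Lemma~\ref{lem:branch} applies.
\end{proof}

\section{Optimality of the bounds}\label{sec:lower}

\begin{proposition}\label{prop:exc}
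  Let $G$ be exceptional, and let $n$ be the degree of the polynomial $q$ in
  Definition~\textup{\ref{def:exc}}.  Then
  $\lvert \gamma_{2n+3} : \gamma_{2n+4} \rvert \ge p^3$.
\end{proposition}

\begin{proof}
  We have $1 \le n \le (p-3)/2$, so $p \ge 5$.  Normalise $q(0) = 1$, and take
  $e = \delta_0 - q$ and $b = b_e$.  Put $\chi = \beta - \alpha$, $z = ab$ and
  $Q = \ker\chi = \langle z \rangle K$.  Then $\chi_g = \beta_g*q \in P_n$ for
  all $g \in \Gamma$.

  We first construct a quotient of $Q$ of order $p^3$.  The subgroup
  $Z_0 = [K^X,\Gamma]$ has index $p$ in $K^X$.  Commutation induces a bilinear
  map from $\St(1)/K^X \cong W$ to $K^X/Z_0 \cong \F$.  By \eqref{eq:sigma} it
  is a multiple of $(f,f') \mapsto \sum_{i,j} f(i)f'(j)(j-i)$, which vanishes
  on $P_{p-2} \times P_{p-2}$.  So $K/Z_0$ is abelian, of order $p^p$.  Put
  $Z = [K,Q]Z_0$.  Then $Z/Z_0$ is the image of the endomorphism
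  $k \mapsto [k,z]$ of $K/Z_0$.  The kernel contains $K^X/Z_0$ and the coset of
  $z^p$.  Here $z^p \in K \smallsetminus K^X$, because $\beta_{z^p}$ is the
  constant function~$1$.  Thus $\lvert Z/Z_0 \rvert \le p^{p-2}$, whereas
  $\lvert \gamma_3/Z_0 \rvert = p^{p-1}$.  Together with \eqref{eq:Q} this
  shows that $\lvert \gamma_3 : Z \rvert = p$.

  The group $U = Q/Z$ is abelian of order $p^3$.  Write it additively, with $b$
  acting as $1+\pi$.  Then $z$, $z\pi$, $z\pi^2$ generate $Q/K$, $K/\gamma_3$,
  $\gamma_3/Z$, respectively, and $\pi^3 = 0$.  The relation $(zb^{-1})^p = 1$
  reads $z\big(p + \binom{p}{2}\pi + \binom{p}{3}\pi^2\big) = 0$.  As
  $pz\pi^2 = 0$ and $p \ge 5$, it implies $pz\pi = 0$ and then $pz = 0$.  So
  $U \cong \F[\pi]/(\pi^3)$, with $z$ corresponding to $1$ and $g \in \Gamma$
  acting as $(1+\pi)^{\chi(g)}$.

  Write elements of $U^X$ as $x = x_0 + x_1\pi + x_2\pi^2$ with $x_j \in W$, and
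  put
  \[
    M_k = \{ x \in U^X \mid \deg x_j \le p - k + j(n+1) \text{ for } j = 0,1,2 \},
  \]
  where $\deg 0 = -\infty$.  The operator $a-1$ lowers the degree of each
  non-constant $x_j$ by exactly~$1$, and kills constants.  For $g \in \St(1)$ we
  have, with pointwise products,
  \[
    x(g-1) = x_0\chi_g\,\pi + \Big( x_1\chi_g + x_0\tbinom{\chi_g}{2} \Big)\pi^2.
  \]
  Since $\deg\chi_g \le n$, it follows that $[M_k,\Gamma] \subseteq M_{k+1}$.

  By Proposition~\ref{prop:typeI}(ii), the functions $\beta_g$ for
  $g \in \gamma_{n+2}$ fill $P_{p-n-2}$.  For such $g$ we have
  $\chi_g = \beta_g*q = 0$.  So $g \in Q^X$, and its image in $U^X$ has
  $x_0 = \alpha_g = \beta_g$.  The definition of $M_{n+2}$ puts no condition on
  $x_1$ and $x_2$, so this image lies in $M_{n+2}$.  Hence $\gamma_k$ maps into
  $M_k$ for all $k \ge n+2$.

  Take $x$ in the image of $\gamma_{n+2}$ with $\deg x_0 = p-n-2$.  The elements
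  \[
    x(a-1)^{n+1}, \qquad x(a-1)^n(b-1), \qquad x(a-1)^{n-1}(b-1)^2
  \]
  lie in the image of $\gamma_{2n+3}$.  Recall that $\chi_b = q$.  Their first
  non-zero components are those with $j = 0$, $1$ and $2$, and have degrees
  \[
    p-2n-3 \ge 0, \qquad (p-2n-2)+n, \qquad (p-2n-1)+2n,
  \]
  respectively.  These are exactly the three bounds defining $M_{2n+3}$.  So the
  three elements are linearly independent modulo $M_{2n+4}$.
\end{proof}

\begin{proposition}\label{prop:III}
  Let $G$ be of type \textup{III}.  There is $N \trianglelefteq \Gamma$ of depth
  $m \in \{2,3\}$ such that $\St(m+3) \not\subseteq [N,\Gamma]$.
\end{proposition}

\begin{proof}
  We take for $N$ the normal closure of an element $x \in \St(m)$ with
  $\alpha(x|_v) = 1$ for all $v \in X^m$.  Then $[N,\Gamma]$ is generated by the
  elements $[x,g] \in \St(1)^{X^m}$, $g \in \Gamma$.  The functions
  $\beta,\kappa,\theta$ are additive on $\St(1)$.  So we have homomorphisms
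  \[
    \lambda \colon \St(1)^{X^m} \to \F, \qquad
    \lambda(c) = \sum\nolimits_{v \in X^m} \theta(c|_v) + \lambda'(c),
  \]
  where $\lambda'(c)$ is any linear combination of the $\beta(c|_v)$ and
  $\kappa(c|_v)$.  Each of them takes the value $1$ on
  $\xi^{(v)} \in \St(m+3)$.  It suffices to choose $x$ and $\lambda'$ such that
  $\lambda([x,g]) = 0$ for all $g \in \Gamma$.

  From $[x,g]|_{v^g} = (x|_{v^g})^{-1}(x|_v)^{g|_v}$ and
  Lemma~\ref{lem:coords} we get
  \begin{align*}
    \theta([x,g]|_{v^g}) = {}& (\theta + \tfrac12\tau)(x|_v) - (\theta + \tfrac12\tau)(x|_{v^g})\\
    &+ \tau(x|_v)\,\alpha(g|_v) - \tau(g|_v),
  \end{align*}
  and the same with $(\kappa,\beta)$ in place of $(\theta,\tau)$.  Summing over
  $v$ gives
  \[
    \lambda([x,g]) = \sum\nolimits_v \tau(x|_v)\,\alpha(g|_v) + \lambda'([x,g]) - \tau(g).
  \]
  Put $\omega(g) = (\iota \mid \beta_g)$, so that
  $\tau(g) = \sum_{u \in X} (\omega + \frac12\alpha\beta)(g|_u)$.  It is enough
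  to arrange that
  \begin{align}
    \sum\nolimits_v \tau(x|_v)\,\alpha(g|_v) &= \tfrac12 \sum\nolimits_{u \in X} \omega(g|_u),
    \label{eq:A}\\
    \lambda'([x,g]) &= \tfrac12 \sum\nolimits_{u \in X} (\omega + \alpha\beta)(g|_u).
    \label{eq:B}
  \end{align}
  For \eqref{eq:B} we use the following observation.  If $f \in W$ is even and
  non-constant, then by \eqref{eq:poly} there is $l \in W$ with $l*f = \iota/2$,
  and
  \begin{equation}\label{eq:l}
    \sum\nolimits_i l(i+\alpha(g))\,(\beta_g*f)(i)
    = \tfrac12 \sum\nolimits_j \beta_g(j)\,(j+\alpha(g))
    = \tfrac12 (\omega + \alpha\beta)(g).
  \end{equation}

  \smallskip
  \noindent\textsl{Case 1:} $G$ is non-torsion.  Scale $e$ so that
  $\sum_i e(i) = 1$.  Then $1*e = 1$ and, as $e$ is even, $\iota*e = \iota$.
  Take $m=2$.  By Proposition~\ref{prop:sym} there is $x \in R^X$ with
  \[
    (\beta,\kappa,\tau)(x|_{ui}) = (1,\,0,\,i/2) \qquad (u,i \in X),
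  \]
  and $\alpha(x|_{ui}) = 1$ by \eqref{eq:beta}.  Equation \eqref{eq:A} follows
  from $(\iota \mid \beta_{g|_u}*e) = \omega(g|_u)$.  Choose $l$ with
  $l*(e-\delta_0) = \iota/2$, and put
  $\lambda'(c) = \sum_{u,i} l(i)\,\kappa(c|_{ui})$.  For $v = ui$ we have
  \[
    \kappa([x,g]|_{v^g}) = \alpha(g|_v) - \beta(g|_v) = \big( \beta_{g|_u} * (e-\delta_0) \big)(i),
  \]
  and the last letter of $v^g$ is $i + \alpha(g|_u)$.  So \eqref{eq:l} gives
  \eqref{eq:B}.

  \smallskip
  \noindent\textsl{Case 2:} $G$ is torsion.  Then $2 \le d \le p-3$, since $d$
  is even and $d \ne p-1$.  Choose $\phi \in W$ with $\phi*e = 1$.  Its degree is
  $p-1-d$, so $\phi$ is non-constant and lies in $P_{p-3}$.  Take $m=3$.  By
  Proposition~\ref{prop:sym} there is $x \in R^{X^2}$ with
  \[
    (\beta,\kappa,\tau)(x|_{uji}) = \big( \phi(i),\,0,\,j\phi(i)/2 \big) \qquad (u,j,i \in X),
  \]
  and again $\alpha(x|_{uji}) = 1$.  Equation \eqref{eq:A} follows from
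  $(\phi \mid \beta_{g|_{uj}}*e) = \beta(g|_{uj})$.  Choose $l$ with
  $l*e = \iota/2$.  As $\phi$ is non-constant, \eqref{eq:poly} also provides
  $l' \in W$ with $\sum_i l'(i+k)\phi(i) = k$ for all $k \in X$.  Put
  $\lambda'(c) = \sum_{u,j,i} l(j)\,l'(i)\,\beta(c|_{uji})$.  From
  $\beta([x,g]|_{v^g}) = \beta(x|_v) - \beta(x|_{v^g})$ we obtain
  \begin{align*}
    \lambda'([x,g])
    &= \sum\nolimits_{u,j,i} \big( l(j+\alpha(g|_u))\, l'(i+\alpha(g|_{uj})) - l(j)\,l'(i) \big)\,\phi(i)\\
    &= \sum\nolimits_{u,j} l(j+\alpha(g|_u))\,\alpha(g|_{uj}).
  \end{align*}
  Since $\alpha(g|_{uj}) = (\beta_{g|_u}*e)(j)$, equation \eqref{eq:l} gives
  \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $1 \ne N \trianglelefteq G$, the closure $\overline{N}$ is normal in
  $\Gamma$, has the same depth as $N$, and satisfies
  $[\overline{N},\Gamma] \cap G = \bigcap_n [N,G]\St_G(n)$.  So \eqref{eq:main}
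  follows from Corollary~\ref{cor:upper}.  That corollary also shows that every
  non-trivial closed normal subgroup of $\Gamma$ is open, and hence is the
  closure of its intersection with $G$.  Thus optimality may be checked in
  $\Gamma$.

  For non-exceptional groups of type I and for type II, take $N = \Gamma$.  It
  has depth $0$, and $\Gamma'$ does not contain $\St(r)$, respectively $\St(1)$.
  For exceptional groups take $N = \gamma_{2n+3}$, of depth $m$ say.  By
  Proposition~\ref{prop:exc} and Lemma~\ref{lem:uni}, we have
  $\St(m+2) \not\subseteq [N,\Gamma]$.  Type III is covered by
  Proposition~\ref{prop:III}.
\end{proof}

\section{Width, central width and normal rank}\label{sec:width}

For type III, Lemma~\ref{lem:uni} only bounds the central width by $4$.  We
show that two of the four layers never contribute simultaneously.

\begin{proposition}\label{prop:three}
  If $G$ is non-torsion of type \textup{III}, then
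  $w_{\mathrm{cen}}(\Gamma) \le 3$.
\end{proposition}

\begin{proof}
  Let $1 \ne N \trianglelefteq \Gamma$ have depth $m$.  In the notation of
  Lemma~\ref{lem:uni}, it suffices to show that $i_{m+2} = 0$ or
  $i_{m+3} = 0$.  Put $E = \St(2) \cap \ker\tau$.  By
  Proposition~\ref{prop:sym}(ii), the map $\theta$ identifies $E/L$ with the
  trivial module $\F$, and $E = L\St(3)$.  Recall that
  $L^{X^m} \subseteq [N,\Gamma]$ and $\St(3)^{X^m} = \St(m+3)$.

  If $N \cap \St(m+2) \subseteq E^{X^m} = L^{X^m}\St(m+3)$, then $i_{m+2} = 0$.
  Otherwise the vectors $(\tau(y|_v))_v$, for $y \in N \cap \St(m+2)$, form a
  non-zero submodule of $W_m$.  So we can choose such a $y$ with
  $\tau(y|_v) = 1$ for all $v \in X^m$.  With $z$ as in Lemma~\ref{lem:uni}, we
  have $[y,z] \in [N,\Gamma] \cap E^{X^m}$, and Lemma~\ref{lem:coords} gives
  \[
    \sum\nolimits_v \theta([y,z]|_v) = \sum\nolimits_v \alpha(z|_v) \ne 0.
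  \]
  Lemma~\ref{lem:nak}, applied to $(E/L)^{X^m}$, yields
  $\St(m+3) \subseteq E^{X^m} \subseteq [N,\Gamma]$.  Hence $i_{m+3} = 0$.
\end{proof}

\begin{proposition}\label{prop:torsion}
  If $G$ is a torsion regular branch multi-EGS group, then
  $w(\Gamma) = \infty$.
\end{proposition}

\begin{proof}
  Let $\ell_m$ be the least length of a series of submodules of $W_m$ with
  trivial action on all factors.  Such a series $(U_i)$ for $W_m$ gives a series
  $(U_i^{X^k})$ for $W_{k+m}$ whose factors are direct sums of copies of $W_k$.
  Hence $\ell_{k+m} \le \ell_k\ell_m$.

  Let $Y \subseteq W_2$ be the submodule of all $y$ for which
  $\varsigma(y) = \sum_i y(ui)$ is independent of $u \in X$, and put
  $\varphi(y) = \sum_{u,i} i\,y(ui)$.  For $y \in Y$ and $g \in \Gamma$,
  \[
    \varsigma(y^g) = \varsigma(y), \qquad
    \varphi(y^g) = \varphi(y) + \varsigma(y) \sum\nolimits_u \alpha(g|_u).
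  \]
  The homomorphism $g \mapsto \sum_u \alpha(g|_u)$ vanishes on the generators,
  because $G$ is torsion.  So $\varsigma$ and $\varphi$ are independent invariant
  functionals on $Y$, and $\dim Y/[Y,\Gamma] \ge 2$.  This gives
  $\ell_2 \le p^2-1$, and so $\ell_m \le p(p^2-1)^{\lfloor m/2 \rfloor}$.  As
  $\St(m)/\St(m+1)$ embeds in $W_m$, the nilpotency class of $\Gamma/\St(2n)$ is
  at most $2np(p^2-1)^{n-1}$.

  On the other hand, put $H = K$ in type I and $H = R$ in the other types.  Then
  $H^{X^{2n-2}} \le \Gamma$.  Also $H \not\subseteq \St(2)$, since $H$ contains
  an element $g$ for which $\alpha_g$ is the first difference of a non-zero
  $e \in V$, respectively the second difference of a vector of degree $d \ge 2$.
  Therefore $\log_p \lvert \Gamma : \St(2n) \rvert \ge p^{2n-2}$, and
  \[
    w(\Gamma) \ge \frac{1}{2np} \Big( \frac{p^2}{p^2-1} \Big)^{n-1}
    \qquad \text{for all $n \in \mathbb{N}$.} \qedhere
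  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
  The least number of normal generators of $N \trianglelefteq \Gamma$ is the
  least number of generators of $N/[N,\Gamma]$.  The lower central factors of
  $\Gamma$ are elementary abelian, as $\Gamma$ is generated by elements of order
  $p$.  Hence
  $w(\Gamma) \le \rk^{\trianglelefteq}(\Gamma) \le w_{\mathrm{cen}}(\Gamma)$, and
  Proposition~\ref{prop:torsion} settles the torsion case.

  Let $G$ be non-torsion.  Corollary~\ref{cor:upper} and Lemma~\ref{lem:uni} give
  $w_{\mathrm{cen}}(\Gamma) \le s_G$, and Proposition~\ref{prop:three} improves
  this to $3$ in type III.  For exceptional groups, $w(\Gamma) \ge 3$ by
  Proposition~\ref{prop:exc}.  In the other cases the upper bound is attained by
  $\Gamma/\Gamma'$.  This follows from Proposition~\ref{prop:typeI}(ii) in type I,
  and from the independence of the homomorphisms $\alpha,\beta$ in type II and
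  $\alpha,\beta,\tau$ in type III.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GGS}]
  A GGS-group $G$ with non-constant defining vector has the congruence subgroup
  property~\cite{FGU}, and each $\gamma_k(G)$ has finite index.  So $G$ and
  $\Gamma$ have isomorphic lower central factors.  Now apply
  Theorem~\ref{thm:width}, noting that $G$ is of type I or II and that
  $\dot r_G = 1$.
\end{proof}

\end{document}
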